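\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gexp}{\Gamma_{\mathrm{exp}}}
\newcommand{\Gpr}{\Gamma_{\mathrm{pr}}}
\DeclareMathOperator{\tdeg}{tdeg}

\title{Linear Sections in Coupled Cluster Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of Sverrisd\'ottir's theorem that the coupled cluster degree of a Fock space truncation variety is the total degree of the graph of its exponential parametrization, provided that no level in the truncation has a nontrivial even partition. After the energy is absorbed into the coordinates, the coupled cluster equations become a linear section of the cone over the graph, and B\'ezout's theorem counts the solutions. The proof needs no Wick contractions, degenerations or multidegrees. It also expresses the coupled cluster degree of an arbitrary truncation as the total degree of the graph of a coordinate projection, and it shows that all solutions are nondegenerate for a generic symmetric Hamiltonian.
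\end{abstract}

\section{Introduction}

In quantum chemistry, a system of electrons in $n$ orbitals is described by a vector in the Fock space $\cF=\wedge\CC^n$. Its energies and stationary states satisfy
$$
H\psi=\lambda\psi,\qquad \psi\in\cF,
$$
for a symmetric $2^n\times2^n$ matrix $H$, the \textit{Hamiltonian}. \textit{Coupled cluster (CC) theory} trades this large linear problem for a smaller nonlinear one. It selects a set $\sigma$ of excitation levels, keeps only the corresponding equations, and requires $\psi$ to lie on a variety $V_\sigma$ parametrized by an exponential map. The number of solutions for generic $H$ is the \textit{CC degree}.

Following work of Fabian Faulstich and Mathias Oster \cite{FO}, the varieties $V_\sigma$ and their CC degrees were introduced by Faulstich, Bernd Sturmfels and Svala Sverrisd\'ottir in \cite{FSS}. For the Grassmannian, Viktoriia Borovik, Sturmfels and Sverrisd\'ottir \cite[Theorem~1]{BSS} proved that the CC degree is the total degree of the graph of the parametrization. This graph was studied further by Evgeny Feigin \cite{Fei}. In \cite[Theorem~6.1]{Sve}, Sverrisd\'ottir extended the equality to every level set $\sigma$ in Fock space none of whose elements has an even partition over $\sigma$ of length greater than one. This is the theorem we reprove. It has since been applied to the doubles truncation in \cite{FGNP}.

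The existing proof has two steps. The first shows that the retained coordinates of the exponential map are linear. It uses a formula for all coordinates as signed sums over set partitions, which is derived from Wick's theorem. The second step is the argument of \cite[Section~2]{BSS}. There $\lambda$ is eliminated, and the resulting $2\times2$ minors are degenerated to the equations of a union of products of linear spaces. Each product contributes one bidegree of the graph, the solutions are lifted by the implicit function theorem, and a theorem of van der Waerden \cite{vdW} identifies the sum of the bidegrees with the degree of the cone over the graph.

The work closest to ours is \cite{BSS}, where both this cone and the form $(H\psi)_\sigma=\lambda\xi$ of the CC equations already appear. Our observation is that one should keep $\lambda$, since it is the extra coordinate on the cone. Absorbing it into $\xi$ leaves the \textit{linear} equations $\xi=(H\psi)_\sigma$. All that remains is to check that they cut the cone transversally.

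In Section~\ref{se:exp}, we define the truncation varieties. Lemma~\ref{lem:linear} carries out the first step using only that an odd element of an exterior algebra squares to zero.

Section~\ref{se:sections} contains the transversality statement, Lemma~\ref{lem:section}. Its proof uses generic smoothness and B\'ezout's theorem, the only two results that our argument quotes.

In Section~\ref{se:degree}, we combine the two lemmas into Theorem~\ref{thm:main}. Besides \cite[Theorem~6.1]{Sve}, this gives a formula that holds for every level set. It also gives symmetric Hamiltonians with only nondegenerate solutions, whose existence was left open in \cite[Remark~6]{BSS}. We end with a discussion of the hypothesis and two examples.

\section{The truncated exponential map}\label{se:exp}

We work over $\CC$ and fix integers $1\le d\le n$. The Fock space $\cF=\wedge\CC^n$ has the standard basis $e_J$, $J\subseteq[n]$, with coordinates $\psi_J$. Let $a_p^\dagger$ and $a_p$ be the exterior and interior product with $e_p$. The operators
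$$
(\theta_1,\dots,\theta_n)=(a_1,\dots,a_d,a_{d+1}^\dagger,\dots,a_n^\dagger)
$$
square to zero and anticommute pairwise. For $K\subseteq[n]$, let $\theta_K$ be the product of the $\theta_p$ with $p\in K$, taken in a fixed order. The order only affects the signs of the coordinates $t_K$ below. Writing $\triangle$ for the symmetric difference, we have
\begin{equation}\label{eq:basis}
\theta_K\,e_{[d]}=\pm\, e_{K\triangle[d]}.
\end{equation}
The \textit{excitation level} of $K$ is the pair $(|K\cap[d]|,\,|K\setminus[d]|)$. We call a pair \textit{even} or \textit{odd} according to the parity of the sum of its entries.

A \textit{level set} is a subset $\sigma$ of $\{0,\dots,d\}\times\{0,\dots,n-d\}$ not containing $(0,0)$. Let $\mathcal K$ be the family of sets with excitation level in $\sigma$, and put $r=|\mathcal K|$. For $t=(t_K)_{K\in\mathcal K}\in\CC^r$, the \textit{cluster operator} and the \textit{exponential parametrization} are
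$$
T(t)=\sum_{K\in\mathcal K}t_K\theta_K
\qquad\text{and}\qquad
\gamma(t)=\exp(T(t))\,e_{[d]}.
$$
The \textit{truncation variety} $V_\sigma\subseteq\PP(\cF)$ is the closure of the set of points $[\gamma(t)]$.

By \eqref{eq:basis}, the map $C\mapsto(1+C)e_{[d]}$ identifies the nilpotent algebra $\operatorname{span}\{\theta_K:K\ne\varnothing\}$ with the chart $\{\psi_{[d]}=1\}$. On this algebra, the finite series $\exp(C)-1$ and $\log(1+C)$ are mutually inverse polynomial maps, as in \cite{FO}. Hence $\gamma$ is a closed embedding into the chart, and
\begin{equation}\label{eq:chart}
V_\sigma^\circ\,:=\,V_\sigma\cap\{\psi_{[d]}\ne0\}\,=\,\gamma(\CC^r)\,\cong\,\CC^r.
\end{equation}

Let $\cF_\sigma\subseteq\cF$ be the span of $e_{[d]}$ and the vectors $e_{K\triangle[d]}$ with $K\in\mathcal K$. It has dimension $r+1$, and we write $\psi\mapsto\psi_\sigma$ for the coordinate projection onto it. The vector
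$$
\iota(t)=e_{[d]}+T(t)\,e_{[d]}\ \in\ \cF_\sigma
$$
has the coordinates $1$ and $\pm t_K$. Up to these signs, $t\mapsto[\iota(t)]$ is the usual inclusion of $\CC^r$ in $\PP^r=\PP(\cF_\sigma)$.

An \textit{even partition over $\sigma$ of length $k$} of a pair is a way of writing it as a sum of $k$ elements of $\sigma$, repetitions allowed, with at most one odd summand. We call $\sigma$ \textit{primitive} if none of its elements has such a partition with $k>1$. This is the hypothesis of \cite[Theorem~6.1]{Sve}. It holds for all singletons, and for the sets $\{(1,0),(1,1),(0,1)\}$ and $\{(2,0),(1,1),(0,2)\}$, which give flag varieties and spinor varieties.

The next proof splits $T(t)$ by parity, as is done for ionized states in \cite[Section~4]{Sve}.

\begin{lemma}\label{lem:linear}
If $\sigma$ is primitive, then $\gamma(t)_\sigma=\iota(t)$ for all $t\in\CC^r$.
\end{lemma}

\begin{proof}
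Write $T(t)=T_0+T_1$, where $T_0$ and $T_1$ collect the terms with $|K|$ even and odd. Then $T_0T_1=T_1T_0$ and $T_1^2=0$, so
$$
T(t)^k=T_0^k+k\,T_0^{k-1}T_1.
$$
This is a combination of products $\theta_{K_1}\cdots\theta_{K_k}$ with all $K_i\in\mathcal K$ and at most one $|K_i|$ odd. Such a product vanishes unless the $K_i$ are disjoint, and then it equals $\pm\theta_K$ for their union $K\neq\varnothing$. The excitation levels of the $K_i$ form an even partition of that of $K$. For $k\ge2$, primitivity gives $K\notin\mathcal K$, and therefore $(T(t)^ke_{[d]})_\sigma=0$.
\end{proof}

\section{Symmetric linear sections}\label{se:sections}

Let $\Sym$ be the space of symmetric $2^n\times2^n$ matrices, and let $s$ be its dimension. A statement holds for \textit{generic} $H$ if it holds on a nonempty Zariski open subset of $\Sym$. Such a subset contains almost all real symmetric matrices. Each $H\in\Sym$ defines a linear space of codimension $r+1$,
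$$
L_H=\{\,[\xi:\psi]\ :\ \xi=(H\psi)_\sigma\,\}\ \subseteq\ \PP(\cF_\sigma\oplus\cF).
$$
Since $H$ is symmetric, these linear spaces are special. The following lemma shows that they still compute degrees. Its proof is the classical incidence argument behind the theorems of Bertini and Kleiman \cite{Kle}. See \cite[Section~2]{DSS} for a recent use of that argument in eigenvalue problems.

\begin{lemma}\label{lem:section}
Let $X\subseteq\PP(\cF_\sigma\oplus\cF)$ be an irreducible projective variety of dimension $r+1$, and let $X^\circ\subseteq X$ be a smooth dense open subset on which $\psi\ne0$. For generic $H\in\Sym$, the intersection $X\cap L_H$ lies in $X^\circ$, is transversal, and consists of $\deg(X)$ points.
\end{lemma}

\begin{proof}
No $L_H$ meets $\{\psi=0\}$, because $\psi=0$ forces $\xi=0$. For $\psi\ne0$, the linear map $\Sym\to\cF$, $H\mapsto H\psi$, is surjective. Indeed, if $u^T\psi=1$, then the symmetric matrix $vu^T+uv^T-(v^T\psi)\,uu^T$ sends $\psi$ to $v$. Thus passing through a given point with $\psi\neq 0$ imposes $r+1$ independent affine-linear conditions on $H$. The incidence variety
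$$
\cI=\{\,(z,H)\in X\times\Sym\ :\ z\in L_H\,\}
$$
is therefore a bundle of affine spaces of dimension $s-r-1$ over $X\setminus\{\psi=0\}$.

Since $\dim(X\setminus X^\circ)\le r$, the part of $\cI$ over $X\setminus X^\circ$ has dimension less than $s$. It cannot dominate $\Sym$, so $X\cap L_H\subseteq X^\circ$ for generic $H$.

The part $\cI^\circ$ over $X^\circ$ is smooth of dimension $s$. By generic smoothness \cite[Corollary~III.10.7]{Hart}, a morphism of smooth complex varieties has surjective differential at every point of a generic fiber. For $\cI^\circ\to\Sym$ the dimensions agree, so this differential is also injective. Its kernel at $(z,H)$ is $T_zX\cap T_zL_H$. Hence $X\cap L_H$ is transversal for generic $H$. By B\'ezout's theorem \cite[Theorem~18.3]{Harr}, a linear space of complementary dimension that meets $X$ transversally does so in exactly $\deg(X)$ points.
\end{proof}

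\section{The coupled cluster degree}\label{se:degree}

The \textit{CC equations} for the level set $\sigma$ are
\begin{equation}\label{eq:CC}
(H\psi)_\sigma=\lambda\,\psi_\sigma,\qquad(\lambda,[\psi])\in\CC\times V_\sigma.
\end{equation}
The \textit{CC degree} of $V_\sigma$ is their number of solutions for generic $H\in\Sym$. A solution is \textit{nondegenerate} if it is isolated and has multiplicity one.

An irreducible variety $\Gamma\subseteq\PP(\cF_\sigma)\times\PP(\cF)$ has a \textit{projectivized cone}
$$
X(\Gamma)=\overline{\{\,[\lambda\xi:\psi]\ :\ ([\xi],[\psi])\in\Gamma,\ \lambda\in\CC\,\}}\ \subseteq\ \PP(\cF_\sigma\oplus\cF).
$$
As in \cite[Theorem~1]{BSS} and \cite[Section~6]{Sve}, the \textit{total degree} of $\Gamma$ is $\tdeg(\Gamma)=\deg X(\Gamma)$. We consider the graph of the exponential parametrization and the graph of the projection $V_\sigma\dashrightarrow\PP(\cF_\sigma)$:
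$$
\Gexp=\overline{\{\,([\iota(t)],[\gamma(t)]) : t\in\CC^r\,\}},
\qquad
\Gpr=\overline{\{\,([\psi_\sigma],[\psi]) : [\psi]\in V_\sigma^\circ\,\}}.
$$

\begin{theorem}\label{thm:main}
For every level set $\sigma$ and generic symmetric $H$, the CC equations have exactly $\tdeg(\Gpr)$ solutions. All of them are nondegenerate and satisfy $\psi_{[d]}\ne0$. If $\sigma$ is primitive, then the CC degree of $V_\sigma$ equals $\tdeg(\Gexp)$, the total degree of the graph of its exponential parametrization.
\end{theorem}

\begin{proof}
The variety $X=X(\Gpr)$ is the closure of the image of the morphism
$$
\Phi:\CC\times V_\sigma\to\PP(\cF_\sigma\oplus\cF),\qquad(\lambda,[\psi])\mapsto[\lambda\psi_\sigma:\psi].
$$
The equations of $V_\sigma$ and the equations $\psi_{[d]}\,\xi=\xi_{[d]}\,\psi_\sigma$ hold on this image, and hence on $X$. So $\Phi$ maps $\CC\times V_\sigma^\circ$ isomorphically onto $X^\circ=X\cap\{\psi_{[d]}\ne0\}$, the inverse being given by $\lambda=\xi_{[d]}/\psi_{[d]}$. By \eqref{eq:chart} we have $X^\circ\cong\CC^{r+1}$, and Lemma~\ref{lem:section} applies.

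The equations of $L_H$ pull back under $\Phi$ to the CC equations \eqref{eq:CC}. For generic $H$, the scheme $X\cap L_H$ consists of $\deg(X)$ reduced points of $X^\circ$. Since $\Phi^{-1}(X^\circ)=\CC\times V_\sigma^\circ$, this proves the first two assertions. If $\sigma$ is primitive, then $\Gpr=\Gexp$ by Lemma~\ref{lem:linear}.
\end{proof}

The last assertion is \cite[Theorem~6.1]{Sve}, whose proof is now complete. Since $\psi_{[d]}\ne0$ at every solution, the state $[\psi]$ determines both $\lambda$ and $t$. Counting states, or pairs $(\lambda,t)$, therefore gives the same number.

\begin{remark}[Bidegrees]
The total degree of an $r$-dimensional variety $\Gamma$ can also be defined as the sum of its bidegrees \cite{vdW}. We did not use this, but we recall the standard reason why the definitions agree. The lines joining $[\xi:0]$ to $[0:\psi]$ form a $\PP^1$-bundle over $\Gamma$ that maps birationally onto $X(\Gamma)$. On this bundle, let $\alpha,\beta,h$ be the hyperplane classes pulled back from $\PP(\cF_\sigma)$, $\PP(\cF)$ and $\PP(\cF_\sigma\oplus\cF)$. The sections $\{\xi=0\}$ and $\{\psi=0\}$ are disjoint and have classes $h-\alpha$ and $h-\beta$, so $(h-\alpha)(h-\beta)=0$. All monomials of degree $r+1$ in $\alpha,\beta$ vanish, and division with remainder gives $h^{r+1}=h\sum_{i=0}^r\alpha^i\beta^{r-i}$. As $h$ has degree one on each fiber, $\deg X(\Gamma)=\sum_{i=0}^r\int_\Gamma\alpha^i\beta^{r-i}$.
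\end{remark}

\begin{remark}[The role of the hypothesis]
The two graphs coincide only if $\sigma$ is primitive. To see this, suppose that an element of $\sigma$ has an even partition of length $k>1$. Choose a set $K$ of that excitation level and split it accordingly as $K=K_1\sqcup\dots\sqcup K_k$. The operators $\theta_{K_i}$ commute and square to zero. For $T(t)=\sum_i\theta_{K_i}$ we thus get $\exp(T(t))=\prod_i(1+\theta_{K_i})$. The coefficient of $e_{K\triangle[d]}$ is then $\pm1$ in $\gamma(t)_\sigma$ and $0$ in $\iota(t)$. By \eqref{eq:chart}, each graph has exactly one point over $[\gamma(t)]$, so $\Gpr\ne\Gexp$.

The abstract and introduction of \cite{Sve} describe the theorem as a classification, while its statement and proof concern the implication in Theorem~\ref{thm:main}. The preceding paragraph gives a converse for the graphs themselves. We make no claim as to whether two different graphs $\Gpr$ and $\Gexp$ can have the same total degree.
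\end{remark}

\begin{example}[A spinor variety]
Let $d=2$, $n=4$ and $\sigma=\{(2,0),(1,1),(0,2)\}$, so $r=6$. Then $V_\sigma$ is a quadric $\psi_{12}\psi_{34}=q$ in $\PP^7$, where $q$ is a nondegenerate quadratic form in the other six coordinates. The vector $\psi_\sigma$ omits only $\psi_{34}$. In $\PP^{14}$, the $2\times2$ minors of the $7\times2$ matrix $[\,\xi\,|\,\psi_\sigma\,]$ define a cone over $\PP^1\times\PP^6$, which has degree $7$. Substituting $\xi=aw$ and $\psi_\sigma=bw$ turns the quadric into $b\,(w_{12}\psi_{34}-b\,q(w))$. The first factor defines the linear space $\{\psi_\sigma=0\}$, and the second defines $X(\Gpr)$. The CC degree is therefore $2\cdot7-1=13$, the value found numerically in \cite[Section~7]{Sve}.
\end{example}

\begin{example}[Singles and doubles]
Let $d=2$, $n=4$ and $\sigma=\{(1,1),(2,2)\}$, which is not primitive. Here $V_\sigma=\PP(\cF_\sigma)=\PP^5$ and $\Gpr$ is the diagonal. Its projectivized cone is the Segre variety $\PP^1\times\PP^5$, whose degree $6$ counts the eigenvectors of a $6\times6$ matrix. Up to signs, $\gamma$ sends a $2\times2$ matrix $M$ and a scalar $y$ to $(1,M,y+\det M)$. For $1\le i\le4$, it maps a general $i$-plane onto a quadric. Hence $\tdeg(\Gexp)=1+2+2+2+2+1=10$, and the hypothesis in the last assertion of Theorem~\ref{thm:main} cannot be dropped.
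\end{example}

\begin{thebibliography}{99}

\bibitem{BSS} V.~Borovik, B.~Sturmfels and S.~Sverrisd\'ottir, \textit{Coupled cluster degree of the Grassmannian}, J. Symbolic Comput. 128 (2025), 102396. Numbering as in arXiv:2310.15474.

\bibitem{DSS} S.~Di Rocco, B.~Sturmfels and S.~Sverrisd\'ottir, \textit{Eigenvector varieties}, arXiv:2606.20432 (2026).

\bibitem{FGNP} F.~M.~Faulstich, V.~Galgano, E.~Neuhaus and I.~Portakal, \textit{On the coupled cluster doubles truncation variety of four electrons}, arXiv:2602.16580 (2026).

\bibitem{FO} F.~M.~Faulstich and M.~Oster, \textit{Coupled cluster theory: towards an algebraic geometry formulation}, SIAM J. Appl. Algebra Geom. 8 (2024), no.~1.

\bibitem{FSS} F.~M.~Faulstich, B.~Sturmfels and S.~Sverrisd\'ottir, \textit{Algebraic varieties in quantum chemistry}, Found. Comput. Math. 25 (2025), 1167--1198.

\bibitem{Fei} E.~Feigin, \textit{Birational maps to Grassmannians, representations and poset polytopes}, with an appendix in collaboration with W.~Samotij, Algebr. Represent. Theory 27 (2024), 1981--1999.

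\bibitem{Harr} J.~Harris, \textit{Algebraic Geometry: A First Course}, Graduate Texts in Mathematics 133, Springer, 1992.

\bibitem{Hart} R.~Hartshorne, \textit{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Kle} S.~L.~Kleiman, \textit{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem{Sve} S.~Sverrisd\'ottir, \textit{Algebraic varieties in second quantization}, arXiv:2505.17276 (2025).

\bibitem{vdW} B.~L.~van der Waerden, \textit{On varieties in multiple-projective spaces}, Indag. Math. 40 (1978), 303--312.

\end{thebibliography}

\end{document}
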